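# Null light-ray operators are local: decoupling zeros at every twist and exact twist-4 trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Regge trajectory that crosses an integer spin without containing a local operator must decouple there. Henriksson, Kravchuk and Oertel showed that it does so if the two-point function of its light-ray operator is non-zero, and left this non-vanishing as an expectation. We derive it at leading order around any free or generalised free scalar theory. For any number of fields on a null line, the null space of the two-point function consists exactly of the light transforms of local operators. We then solve the one-loop even-spin twist-4 problem of the Wilson–Fisher CFT at complex spin, in a strip of anomalous dimensions. The trajectories are the zeros of a single Barnes integral. At even spin $J$ the local operators are missing exactly at $\gamma=\epsilon\big(\tfrac13+\tfrac{2(-1)^m}{3m}\big)$ with $(J+1)/3<m\le J+1$.

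## 1 Introduction and summary

The Lorentzian inversion formula [2] continues CFT data in the spin $J$, and the poles of the continued data describe light-ray operators [3]. At higher twist there are infinitely many Regge trajectories, but only finitely many local operators of each spin. Almost all residues must therefore vanish at integer spin [4].

Henriksson, Kravchuk and Oertel [1] traced these zeros to a formula for the residue of an even-spin trajectory,
$$
r_i(J)=\frac{1-e^{-i\pi J}}{i\pi}\,\frac{M_i(J)^2}{C_i(J)} .\tag{1.1}
$$
Here $M_i$ is a matrix element of the light-ray operator $\mathbb O_{i,J}$, and $C_i$ is its time-ordered two-point function divided by $\mathrm{vol}\,SO(1,1)$. Both are measured against standard tensor structures. They showed that $C_i=0$ when $\mathbb O_{i,J}$ is the light transform of a local operator, which cancels the zero of the prefactor.

To explain the zeros one needs the converse: $C_i\neq0$ when the local operator is missing. In [1] this is expected on grounds of genericity, and is checked numerically for five twist-4 trajectories of the Wilson–Fisher CFT with $J\lesssim7$. Homrich, Simmons-Duffin and Vieira [5] obtained the zeros analytically for twist-3 operators in planar $\mathcal N=4$ SYM, using integrability. Here we establish the converse at arbitrary twist in perturbative scalar theories, and we locate the zeros exactly in the example of [1].

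Section 2 treats arbitrary twist, section 3 treats twist 4, and section 4 discusses what remains open. The appendices contain the longer twist-4 derivations.

### 1.1 Light-ray operators

Let $\phi_1,\dots,\phi_n$, $n\ge2$, be real free or generalised free scalars, not necessarily distinct. Their dimensions are $\Delta_i>0$, and $\tau=\sum_i\Delta_i$ is the twist. Following [1], we consider in embedding space
$$
\mathbb O_\psi(X,Z)=\int d^n\alpha\,\psi(\alpha):\!\prod_i\phi_i(Z-\alpha_iX)\!:\,,\qquad
\psi(\alpha)\propto\int d^n\beta\,\delta\big({\textstyle\sum}\beta_i\big)e^{i\alpha\cdot\beta/2}\,\tilde\psi(\beta).\tag{1.2}
$$
The wavefunction $\tilde\psi$ is homogeneous of degree $J$ and symmetric in identical fields. Its parity under $\beta\to-\beta$ is the spin parity. At integer $J\geq 0$, $\mathbb O_\psi$ is the light transform of a local operator exactly when $\tilde\psi$ is a polynomial. We write $\langle\psi,\psi'\rangle$ for the coefficient of $\mathrm{vol}\,SO(1,1)$ in the two-point function, so that $C_i=\langle\psi_i,\psi_i\rangle$.

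In the Wilson–Fisher CFT in $d=4-\epsilon$, twist-4 trajectories with non-zero one-loop anomalous dimension have $\tilde\psi=\sum_{i<j}\Psi(\beta_i,\beta_j)$. For these we set
$$
N=J+1,\qquad \hat\gamma=\frac{\gamma}{\epsilon}=\frac13+\frac{2}{3\nu},\qquad \nu_m=(-1)^m m .\tag{1.3}
$$

### 1.2 Summary of results

Our main result holds at every twist.

**Result 1.** *Let $J\ge0$ be an integer with $J+\tau>1$. Let $\tilde\psi$ have parity $(-1)^J$ and be bounded on the unit sphere. Then $\langle\psi,\psi'\rangle$ vanishes for all smooth $\tilde\psi'$ if and only if $\tilde\psi$ is a polynomial.*

On an isolated non-degenerate trajectory, $C_i(J)$ therefore vanishes if and only if a local operator is present. On a degenerate one, the null space of the matrix of two-point functions is the space of local operators. Section 2.4 makes the word "isolated" precise.

For twist 4 we need no assumption of isolation or non-degeneracy. Define
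$$
W_N(u)=2^u\Gamma(-u)\,\Gamma\big(\tfrac{u-\nu}2\big)^2\Gamma\big(\tfrac{3\nu-u}2\big)\Gamma\big(\tfrac{-\nu-u}2\big)\frac{\Gamma(\frac{N+2+u}2)}{\Gamma(\frac{N+1-u}2)}\Big[2\sin\tfrac{\pi(u-\nu)}2+\sin\tfrac{\pi(u+\nu)}2\Big],
$$
$$
\rho_N=\frac{\nu^2\sin\frac{\pi\nu}2}{\pi\,\Gamma(\frac{1-\nu}2)^2}\,\frac{\Gamma(\frac{N+1}2)\Gamma(\frac{N+2}2)}{\Gamma(\frac{N+2+3\nu}2)\Gamma(\frac{N+2-\nu}2)},\qquad
[\![g]\!]=\rho_N\int\frac{du}{2\pi i}\,W_N(u)\,g(u).\tag{1.4}
$$
The contour runs upwards. For all integers $j\ge0$ it has $\nu-2j$ and $-N-2-2j$ on its left, and $j-2$, $3\nu+2j$ and $-\nu+2j$ on its right. Put
$$
\mathbf P=[\![1]\!],\qquad \mathbf k=\frac{1+\nu}{2\nu}\Big[\!\!\Big[\frac{u-\nu}{u+1}\Big]\!\!\Big],\qquad
\mathcal D=\frac{2+\nu}{4\nu}\Big[\!\!\Big[\frac{(u-\nu)\big((1-\nu)u+2\big)}{(u+1)(u+2)}\Big]\!\!\Big].\tag{1.5}
$$
These extend to entire functions of $\nu$. We work in the domain
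$$
\Omega=\big\{\operatorname{Re}J>-\tfrac12,\ \ |\operatorname{Re}\nu|<\operatorname{Re}J+\tfrac32\big\}.
$$
It contains the region $|\nu|<J+1$ that was accessible to the numerical method of [1].

**Result 2.** *In $\Omega$, the even-spin twist-4 trajectories with square-integrable $\Psi$ are the zeros of $\mathcal D$, counted with multiplicity. At a simple zero, the residue in the four-point function of the canonically normalised $\phi^2$ is*
$$
r_i(J)=\frac{2(\nu+2)(J+1)(J+2)\,\Gamma(J+2)^2}{\nu^3\,\Gamma(2J+3)}\,\frac{\mathbf k}{\partial_\nu\mathcal D}.\tag{1.6}
$$

The zero $\nu=-2$ is the known redundant solution with $\tilde\psi=0$ [1], and is discarded.

**Result 3.** *At every even $J\ge0$, all these zeros are simple. The local operator is missing exactly at*
$$
\nu=\nu_m,\qquad \tfrac{J+1}{3}<m\le J+1 .\tag{1.7}
$$
*At these points $C_i\neq0$, and the residue (1.6) has a zero of exactly first order in $J$. At all other physical zeros, $C_i$ has a simple zero and the residue is non-zero.*

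## 2 Two-point functions at arbitrary twist

### 2.1 An integral transform

We place the two operators as in section 3.3.1 of [1], where each propagator is proportional to $(1+\alpha\alpha'+i0)^{-\Delta}$. A Schwinger parameter gives
$$
\int d\alpha\,\frac{e^{i\alpha\beta/2}}{(1+\alpha\alpha'+i0)^{\Delta}}=c_\Delta\,\theta(-\alpha'\beta)\,|\beta|^{\Delta-1}|\alpha'|^{-\Delta}e^{-i\beta/2\alpha'},\qquad c_\Delta\ne0 .
$$
Write $\alpha'_i=a_i-t$, where $a\in\mathbb R^n$ is defined up to translations. The step functions give all the terms $\beta_i/(t-a_i)$ the same sign. We can therefore rotate the overall scale of $\beta$ to obtain a decaying exponential, at the cost of a constant factor. Up to a non-zero constant, Wick's theorem gives
$$
\langle\mathbb O_\psi\mathbb O_{\psi'}\rangle\propto\int_{\mathbb R^n/\mathbb R}da\;\psi'(a)\,K\psi(a),\qquad K\psi(a)=\int dt\,F(t;a),\tag{2.1}
$$
$$
F(t;a)=\int d^n\beta\,\delta\big({\textstyle\sum}\beta_i\big)\,\tilde\psi(\beta)\prod_i\theta(\beta_iu_i)\,|u_i|^{\Delta_i}|\beta_i|^{\Delta_i-1}e^{-\beta_iu_i},\qquad u_i=\frac1{t-a_i}.\tag{2.2}
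$$

The function $F$ vanishes unless $t$ lies between the smallest and the largest $a_i$. For distinct $a_i$ and bounded $\tilde\psi$, it is at worst of order $1+|t-a_i|^{J+\tau-\Delta_i-1}$ near $t=a_i$, up to a logarithm. So $K\psi$ converges absolutely. It is translation invariant and homogeneous of degree $J$.

Since $\psi'$ has degree $1-n-J$, the radial integral in (2.1) produces $\mathrm{vol}\,SO(1,1)$, and
$$
\langle\psi,\psi'\rangle\propto\int_{S^{n-2}}\psi'\,K\psi .\tag{2.3}
$$

We use one standard fact about homogeneous distributions ([8], section 3.2). Let $J\ge0$ be an integer. A function of degree $1-n-J$ on $\mathbb R^{n-1}\setminus\{0\}$ extends to a homogeneous distribution on $\mathbb R^{n-1}$ if and only if it is orthogonal, on the sphere, to all homogeneous polynomials of degree $J$.

Every wavefunction $\psi'$ satisfies this condition. Conversely, every smooth function that satisfies it defines a wavefunction with $\tilde\psi'$ smooth away from the origin. Result 1 will follow from two properties of $K$: it preserves polynomials, and it is injective. Since $K$ commutes with permutations of identical fields, we can ignore the symmetry of $\tilde\psi$ while proving them.

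### 2.2 $K$ preserves polynomials

Take $\tilde\psi=\prod_i\beta_i^{m_i}$ and write the delta function as a Fourier integral. Then $F=F_++F_-$, with
$$
F_\pm(t)=\int_0^\infty\frac{dy}{2\pi}\prod_i\frac{\Gamma(\Delta_i+m_i)\,(t-a_i)^{m_i}}{\big(1\mp iy(t-a_i)\big)^{\Delta_i+m_i}} .
$$
The function $F_\pm$ is holomorphic for $\pm\operatorname{Im}t>0$. For large $|t|$ we can rotate the contour to $y=\pm is/t$, which gives
$$
F_\pm(t)=\pm\frac{i}{2\pi t}\,\Lambda(t),\qquad
\Lambda(t)=\int_0^\infty ds\prod_i\frac{\Gamma(\Delta_i+m_i)\,(t-a_i)^{m_i}}{(1+s-sa_i/t)^{\Delta_i+m_i}} .
$$
Integrate over a long interval of $t$, deforming the contour to the upper semicircle for $F_+$ and to the lower one for $F_-$. We find that $K\psi$ is the coefficient of $t^0$ in the expansion of $\Lambda$ at infinity. This is a polynomial in $a$, and it is the same for every ordering of the $a_i$.

### 2.3 $K$ is injective

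Suppose that $K\psi=0$. We show that $\tilde\psi$ vanishes on the cone where $\beta_1,\dots,\beta_k>0$ and $\beta_{k+1},\dots,\beta_n<0$. The other cones follow by relabelling. The method is a double operator product expansion, in which the first $k$ points form one cluster and the remaining points form another.

Set $t=s/(1+s)$ and $a_i=\sigma_i/(1+\sigma_i)$, with
$$
\sigma_i=\delta\,\xi_i\quad(i\le k),\qquad \sigma_j=\frac1{\delta'\eta_j}\quad(j>k).
$$
The $\xi_i$ and $\eta_j$ are fixed distinct numbers in $(0,1)$, and $\delta,\delta'$ are small and positive. We have
$$
\frac1{t-a_i}=\frac{(1+s)(1+\sigma_i)}{s-\sigma_i}=\frac{(1+s)^2}{s-\sigma_i}-(1+s).
$$
The last term drops out of the exponent in (2.2), because $\sum\beta_i=0$. Homogeneity then shows that $K\psi$ is a positive multiple of
$$
I=\prod_{j>k}\sigma_j^{\Delta_j}\int ds\,(1+s)^{-\kappa-\kappa'}F(s;\sigma),\qquad
\kappa=J+\sum_{j>k}\Delta_j,\quad\kappa'=J+\sum_{i\le k}\Delta_i .
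$$
We split this integral at $s=R\delta$ and $s=1/(R\delta')$, with $R$ large and fixed.

*The outer regions.* For $s<R\delta$, put $s=\delta\hat s$ and rescale $\beta$ by $\delta$. The exponent in (2.2) becomes $\sum_{i\le k}\beta_i/(\hat s-\xi_i)$, plus a term of order $\delta\delta'\|\beta\|_1$ which is holomorphic in $\delta\delta'$. Every positive $\beta_i$ has $i\le k$, so the first term is at least $\|\beta\|_1/2R$.

This region therefore contributes $\delta^\kappa$ times a convergent power series in $\delta$ and $\delta\delta'$. In the same way, the region $s>1/(R\delta')$ contributes $\delta'^{\kappa'}$ times a convergent series in $\delta'$ and $\delta\delta'$.

*The middle region.* Only our chosen cone contributes here. Let $L(u)$ be the Laplace transform of $\delta(\sum\beta_i)\,\tilde\psi\prod_i|\beta_i|^{\Delta_i-1}$ over that cone. The integrand of $I$ is
$$
s^{\kappa-1}(1+s)^{-\kappa-\kappa'}\,\Phi(\delta/s,\delta's),
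$$
where
$$
\Phi(X,Y)=\prod_{i\le k}(1-X\xi_i)^{-\Delta_i}\prod_{j>k}(1-Y\eta_j)^{-\Delta_j}\;L\Big(\frac1{1-X\xi_i},\frac{-Y\eta_j}{1-Y\eta_j}\Big).
$$
At $X=Y=0$ the exponent in $L$ is $\sum_{i\le k}\beta_i=\|\beta\|_1/2$. Hence $\Phi=\sum\Phi_{lm}X^lY^m$ converges near the origin, and for large $R$ we can integrate term by term.

Each term gives an Euler beta function, together with endpoint contributions of the same form as those of the outer regions. Altogether,
$$
I=\sum_{l,m\ge0}\Phi_{lm}\,B(\kappa-l+m,\ \kappa'+l-m)\,\delta^l\delta'^m+\delta^\kappa S(\delta,\delta\delta')+\delta'^{\kappa'}S'(\delta',\delta\delta'),\tag{2.4}
$$
where $S$ and $S'$ are convergent power series.

There is one modification. If $c=l-m-\kappa$ is a non-negative integer, the beta function has a pole. It is then replaced by $-\binom{-\kappa-\kappa'}{c}\log\delta$, up to a constant that can be absorbed in $S$. The same holds with primed and unprimed quantities exchanged. The two cases cannot occur together, since $\kappa+\kappa'>0$.

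Now fix $l$ and $m$. The monomial $\delta^l\delta'^m$ can appear in the last two terms of (2.4) only in these exceptional cases. Outside them, its coefficient is $\Phi_{lm}$ times a non-zero beta function. In an exceptional case, the coefficient of $\delta^l\delta'^m\log\delta$, or of $\delta^l\delta'^m\log\delta'$, is $\Phi_{lm}$ times a non-zero binomial coefficient.

Thus $I=0$ forces every $\Phi_{lm}$ to vanish. As $\xi,\eta,X,Y$ vary, the arguments of $L$ fill an open set. So $L\equiv0$, and $\tilde\psi$ vanishes almost everywhere on the cone. This proves injectivity.

### 2.4 The null space and the zeros

If $\tilde\psi$ is a polynomial, then so is $K\psi$. The pairing (2.3) then vanishes by the orthogonality condition on $\psi'$.

Conversely, the polynomials of degree $J$ on $\sum\beta_i=0$ and those on $\mathbb R^n/\mathbb R$ form spaces of equal dimension. By sections 2.2 and 2.3, $K$ is a bijection between them. Using injectivity again, a non-polynomial $\tilde\psi$ has a non-polynomial $K\psi$.

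There is then a smooth function $\psi'$ on the sphere, supported where the $a_i$ are distinct, which is orthogonal to all polynomials of degree $J$ but not to $K\psi$. We can project it onto the symmetry and parity of $\psi$ without changing (2.3). This proves Result 1.

Now turn on an interaction, and let $\mathcal E$ be a generalised eigenspace of the leading-order dilatation operator, consisting of bounded wavefunctions. We call $\mathcal E$ *isolated* if every smooth wavefunction is the sum of an element of $\mathcal E$ and a wavefunction orthogonal to $\mathcal E$.

This holds whenever the eigenvalue is an isolated point of the spectrum, on a space that contains the smooth wavefunctions and on which the pairing is continuous. The reason is that the dilatation operator is symmetric for the pairing, and hence so is its spectral projector.

An element of an isolated $\mathcal E$ that is orthogonal to $\mathcal E$ is orthogonal to every smooth wavefunction. By Result 1,
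$$
\{\psi\in\mathcal E:\ \langle\psi,\mathcal E\rangle=0\}=\{\psi\in\mathcal E:\ \tilde\psi\text{ is a polynomial}\}.\tag{2.5}
$$
In particular, suppose that $\dim\mathcal E=1$ and that the local operator is missing at an even spin $J_0$. Then $C_i(J_0)\ne0$, and (1.1) gives
$$
r_i(J)=\frac{M_i(J_0)^2}{C_i(J_0)}\,(J-J_0)+O\big((J-J_0)^2\big)\tag{2.6}
$$
in every correlator in which $M_i$ is regular.

## 3 Twist-4 trajectories in Wilson–Fisher theory

### 3.1 The dilatation operator

An even-spin wavefunction $\Psi(p,q)$ is determined by $\Psi_1(\chi)=\Psi(\chi,1-\chi)$ and $\Psi_2(\chi)=\Psi(1,-\chi)$ for $\chi\in(0,1)$. We take both in $L^2$, with $\Psi_1(\chi)=\Psi_1(1-\chi)$, and write $\mu_i(\Psi)=\int_0^1\Psi_i$.

By section 3.4 of [1], the eigenvalue problem is $\Psi=\nu Q\Psi$, where $Q=Q_0+\frac12v\mu_1$ and $v=|p+q|^J$. The operator $Q_0$ is
$$
(Q_0\Psi)(p,q)=\int_0^1dt\,\big[\Psi(p,-t(p+q))+\Psi(q,-t(p+q))\big].
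$$
In components,
$$
\begin{aligned}
(Q_0\Psi)_1(\chi)&=\big(\chi^N+(1-\chi)^N\big)\mu_2(\Psi)+V_N\Psi_2(\chi)+V_N\Psi_2(1-\chi),\\
(Q_0\Psi)_2(\chi)&=A\Psi_2(\chi)+(1-\chi)^{-1}V_N\Psi_1(\chi),
\end{aligned}\tag{3.1}
$$
with
$$
V_Ng(\chi)=\chi^N\!\int_\chi^1\!dz\,z^{-N-1}g(z),\qquad Ag(\chi)=\frac1{1-\chi}\int_0^{1-\chi}\!g .
$$
We need four properties of these operators.

**(i) $1-\nu Q$ is Fredholm of index zero in $\Omega$.** Split the Hilbert space into $\mathcal H_0$, containing $\Psi_1$ and $\Psi_2$ on $(0,\frac12)$, and $\mathcal H_1$, containing $\Psi_2$ on $(\frac12,1)$. The block $\mathcal H_0\to\mathcal H_1$ is bounded by Hardy's inequality. All other kernels are bounded functions, except for $\left(\begin{smallmatrix}0&V_N\\V_N&0\end{smallmatrix}\right)$ on $\mathcal H_0$.

We have $\|V_N\|\le(\operatorname{Re}N+\frac12)^{-1}$ and $(1\mp\nu V_N)^{-1}=1\pm\nu V_{N\mp\nu}$. So in $\Omega$, the operator $1-\nu Q$ is an invertible triangular operator plus a compact one. The same estimates bound $Q_0$ uniformly for $\operatorname{Re}J\ge0$.

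**(ii) Large spin.** The operator $A$ is self-adjoint for the weight $1-\chi$. Its eigenfunctions are the Jacobi polynomials $P^{(0,1)}_{j-1}(1-2\chi)$, $j\ge1$, with eigenvalues $\lambda_j=-1/\nu_j$ ([1], section 4.1). They have squared norm $1/2j$ and integral $\lambda_j$. We call the points $\nu=-\nu_j=1,-2,3,-4,\dots$ the *walls*.

As $J\to\infty$, the block $\Psi_2\to\Psi_1$ of $Q$ tends to zero in norm and the opposite block stays bounded. The diagonal blocks are $\frac12v_1\mu_1$ and $A$. So at large $J$ there is exactly one eigenvalue near each given wall, counted with multiplicity.

**(iii) Off the walls, every eigenfunction has $\mu_1(\Psi)\ne0$.** From (3.1),
$$
\mu_1(Q_0\Psi)=\frac{4\mu_2(\Psi)}{N+1}.\tag{3.2}
$$
If $\mu_1(\Psi)=0$, then $\Psi=\nu Q_0\Psi$, and so $\mu_2(\Psi)=0$.

Suppose that the moments of $\Psi_2$ vanish up to order $j-1$. Since $\int\chi^lV_Ng=(N+l+1)^{-1}\int\chi^lg$, the first line of (3.1) shows that the same is true of $\Psi_1$. Integrating the second line against $(1-\chi)\chi^{j-1}$ then gives $(1-\nu\lambda_j)\int\chi^j\Psi_2=0$. Off the walls all moments vanish by induction, so $\Psi=0$. In particular, the eigenspaces off the walls are one-dimensional.

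**(iv) At even $J$, both $Q_0$ and $Q$ are Hermitian on polynomials.** Averaging over a pair of momenta is the orthogonal projector onto the lowest $SL(2)$ multiplet of that pair, for the free-theory norm [6,7]. The polynomials $\Psi$ lie in the range of one such projector. On that range, $Q_0$ and $v\mu_1$ are compressions of sums of involutive permutations. Since $\mu_1(v)=1$, the operator $v\mu_1$ is the orthogonal projector onto $v$.

### 3.2 The two-point function

We take the following from section 3.5 of [1]. An eigenfunction has $C_i=9i\pi^{-1}(2J+3)\hat\gamma\,(\Psi,\Psi)$, where
$$
(\Psi,\Psi')=\frac{3}{2^{10}\pi^9}\int_{\mathbb R^3}d\chi\,d\chi'\,dr\,|r|^{J+1}\,\mathcal Y_1(r\chi\chi')\,\mathcal Y_1\big(r(1-\chi)(1-\chi')\big)\,\mathcal Y_2(r)\,\Psi(\chi,1-\chi)\Psi'(\chi',1-\chi')
$$
and $\mathcal Y_\Delta(x)=\int_0^\infty d\alpha\,\alpha^{-\Delta}e^{i/2\alpha-i\alpha x/2}$. The operator $Q$ is symmetric for this pairing. The matrix element between $\phi^2$ states is
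$$
M_i=9\,e^{i\pi J/2}\,\frac{2^{J+3}}{(2\pi)^8}\frac{\Gamma(J+3)\Gamma(J+2)^2}{\Gamma(2J+3)}\,\hat\gamma\,\mu_1(\Psi).\tag{3.3}
$$
Finally, the $\chi$ integral of the two factors $\mathcal Y_1$ equals $4\pi|r|^{-1}\theta(0<\chi'<1)\,\mathcal Y_2(r)$.

Rotating the two halves of the $r$ contour by $\pi/2$ makes the $r$ integral converge exponentially. On the compact space of directions of $(p,q)$ and $(p',q')$, the kernel then has only the logarithmic singularities of the two $\mathcal Y_1$. The pairing is therefore bounded on $L^2$ and holomorphic in $J$.

Now take $\Psi'=v$. Using $\mathcal Y_2(r)^2=-4rK_1(\sqrt{r-i0})^2$ and the Mellin transform of $K_1^2$, we find
$$
(v,\Psi)=\omega(J)\,\mu_1(\Psi),\qquad
\omega(J)=-\frac{3\cdot2^{2J-4}}{\pi^8}\,(1-e^{i\pi J})\,\frac{\Gamma(J+1)\Gamma(J+2)^2\Gamma(J+3)}{\Gamma(2J+4)}.\tag{3.4}
$$
The function $\omega$ has simple zeros at even $J$, and no other zeros for $\operatorname{Re}J>-\frac12$.

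For a simple eigenvalue, let $\Pi_i$ be the spectral projector and put $Z_i=\mu_1(\Pi_iv)$. Since $\Pi_i$ is symmetric and has rank one, (3.4) gives
$$
Z_i\,(\Psi_i,\Psi_i)=\omega(J)\,\mu_1(\Psi_i)^2 .\tag{3.5}
$$
Insert (3.3)–(3.5) into (1.1), and multiply by $64\pi^8$ to normalise $\phi^2$ canonically. The result is
$$
r_i=-3\hat\gamma\,Z_i\,\frac{(J+1)(J+2)\Gamma(J+2)^2}{\Gamma(2J+3)}.\tag{3.6}
$$

### 3.3 The resolvent

The weights $Z_i$ are determined by the poles of $G=\mu_1\big((1-\nu Q)^{-1}v\big)$. We have $Q_0v=2w/N$, where $w_1=\chi^N+(1-\chi)^N$ and $w_2=(1-\chi^N)/(1-\chi)$. Define
$$
\mathcal R=1+2\nu\,\mu_2\big((1-\nu Q_0)^{-1}w\big).
$$
Using (3.2) and summing the rank-one term of $Q$, we obtain
$$
G_0\equiv\mu_1\big((1-\nu Q_0)^{-1}v\big)=1+\frac{4\nu\mathcal R}{N(N+1)},\qquad G=\frac{G_0}{1-\nu G_0/2}.\tag{3.7}
$$

Appendix A shows that for odd $N$ we have $\mathcal R=P_N/k_N$, where
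$$
\binom{k_1}{P_1}=\binom{1-2\nu}{1},\qquad\binom{k_n}{P_n}=L_n\binom{k_{n-1}}{P_{n-1}},\qquad
L_n=\begin{pmatrix}1-\nu/\nu_n&2(-1)^n\nu^2/n^2\\2(-1)^n&1-\nu/\nu_n\end{pmatrix}.\tag{3.8}
$$
Note that $\det L_n=(1-3\nu/\nu_n)(1+\nu/\nu_n)$. Two steps combine into $T_N=L_{N+2}L_{N+1}=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. With $s=(N+1)(N+2)$,
$$
\begin{aligned}
a&=1-\frac{\nu(1+\nu)}s-\frac{4\nu^2}{(N+2)^2}, & b&=\frac{2\nu^2(1+\nu)(2N+3)}{s^2},\\
c&=\frac{2\nu(2N+3)}s, & d&=1-\frac{\nu(1+\nu)}s-\frac{4\nu^2}{(N+1)^2}.
\end{aligned}\tag{3.9}
$$
These expressions make sense for complex $N$.

Appendix B establishes the following properties of the Barnes integrals (1.5).

**(a)** They are entire in $\nu$ and holomorphic for $\operatorname{Re}N>\frac12$. They satisfy $\mathbf k_N=d\,\mathbf k_{N+2}-b\,\mathbf P_{N+2}$ and $\mathbf P_N=a\,\mathbf P_{N+2}-c\,\mathbf k_{N+2}$.

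**(b)** As $\operatorname{Re}N\to\infty$ at fixed $\operatorname{Im}N$, we have $(\mathbf k,\mathbf P)=(E,E\mathcal R_\infty)+O(N^{-1}\log N)$, locally uniformly in $\nu$. Here
$$
E=\frac{\sqrt\pi}{\Gamma(1+\frac\nu2)\Gamma(\frac{1-\nu}2)},\qquad
\mathcal R_\infty=1+2\nu\Big[\log\tfrac N4-\gamma_E-\psi^{(0)}\big(1+\tfrac\nu2\big)-\psi^{(0)}\big(\tfrac{1-\nu}2\big)\Big],
$$
with $\psi^{(0)}$ the digamma function. The zeros of $E$ are the walls, and there $E\mathcal R_\infty=-4|\nu|E'(\nu)\ne0$.

**(c)** For complex $J$, $\mathcal R=\mathbf P/\mathbf k$ and $\mathcal D=(1-\frac\nu2)\mathbf k-\frac{2\nu^2\mathbf P}{N(N+1)}$. Hence
$$
G=\frac{1}{\mathcal D}\Big(\mathbf k+\frac{4\nu\mathbf P}{N(N+1)}\Big).\tag{3.10}
$$

**(d)** For odd $N$, there are coprime polynomials $\bar k_N,\bar P_N$ in $\nu$ such that
$$
(\mathbf k,\mathbf P)=(\bar k_N,\bar P_N)\prod_{m>N/3}\Big(1-\frac\nu{\nu_m}\Big)\prod_{m>N}\Big(1+\frac\nu{\nu_m}\Big),\qquad\deg\bar k_N\le\lfloor N/3\rfloor+1.\tag{3.11}
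$$

### 3.4 The spectrum at complex spin

We now prove Result 2. By (i) and analytic Fredholm theory, the spectrum in $\Omega$, with algebraic multiplicities, is locally the zero set of a holomorphic function of $(\nu,J)$. We compare it with the zero set of $\mathcal D$.

First, the common zeros of $\mathbf k$ and $\mathbf P$ are isolated in $\Omega$. By (a) and (b), a common zero requires $\det T_{N+2j}=0$ for some $j\ge0$. It therefore lies on a line $3\nu=\pm(N+l)$ with $l\ge1$ an integer. Each such line meets $\Omega$ in a connected set. This set contains points with odd $N$ and non-integer $\nu$, and there $(\mathbf k,\mathbf P)\neq0$ by (d).

Next, take $J\notin2\mathbb Z$ and $\nu$ off the walls, with $(\mathbf k,\mathbf P)\ne0$. The order of the zero of $\mathcal D$ is then the order of the pole of $G$.

Suppose that $1/\nu$ is an eigenvalue. By (iii) it has a single eigenfunction $\Psi$, so the resolvent has a pole whose order is the algebraic multiplicity. The leading coefficient of this pole is proportional to $\Psi\otimes\ell$, where $\ell$ is the left eigenvector. We may take $\ell=(\Psi,\cdot\,)$, because $\ell(v)=\omega\mu_1(\Psi)\neq0$. As $\mu_1(\Psi)\,\ell(v)\ne0$, the function $G$ has a pole of the same order.

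Neither zero set contains a line $J=\text{const}$, since both avoid $\nu=0$. So the two can differ only by whole lines $\nu=-\nu_j$. By (ii) and (b), at large $J$ each of them has exactly one point near a given wall. The zero of $\mathcal D$ is a pole of $G$, so these two points coincide. The zero sets therefore agree throughout $\Omega$, with multiplicities.

At a simple zero, (3.10) gives $Z_i=-2\mathbf k/(\nu^2\partial_\nu\mathcal D)$. Substituting in (3.6) yields (1.6).

As a check, at $(J,\nu)=(0,\frac25)$, $(2,\frac35)$ and $(4,\frac57)$, equation (1.6) gives $r_i=-6$, $-\frac85$ and $-\frac8{37}$. These are minus the squared OPE coefficients listed in appendix B.4 of [1].

### 3.5 The missing operators

Let $J_0\ge0$ be even and put $\bar D_N=(1-\frac\nu2)\bar k_N-\frac{2\nu^2\bar P_N}{N(N+1)}$. By (3.11), the zeros of $\mathcal D$ in $\Omega$ are the zeros of $\bar D_N$ together with the points (1.7). Appendix C shows that these two sets are disjoint.

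At this spin $v$ is a polynomial, so $G$ can be computed on polynomials. The infinite products cancel in (3.10), and the poles of $G$ are exactly the zeros of $\bar D_N$. By (iv) these poles are simple and have polynomial eigenfunctions. They are the local operators, and they have $Z_i\ne0$.

At the points (1.7), the eigenvalue is simple and $G$ is regular, so $Z_i=0$. These points are not walls, so $\mu_1(\Psi_i)\neq0$ by (iii). The eigenfunction cannot be a polynomial, since by (iv) it would then produce a pole of $G$.

In both cases $\mu_1(\Psi_i)\neq0$, and the right-hand side of (3.5) has a simple zero at $J_0$. Both factors on the left are holomorphic there. So exactly one of them vanishes, and it does so to first order. For a local operator this factor is $C_i$. At the points (1.7) it is $Z_i$, and hence the residue. This proves Result 3.

For example, the missing operators have $\hat\gamma=\frac23,\frac19$ at $J=2$, and $\hat\gamma=\frac23,\frac19,\frac12,\frac15$ at $J=4$.

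The values (1.7) explain two empirical observations in [6] and in section 4.2 of [1]. They are the "small-spin asymptotes" of the trajectories labelled $k=m+1$ in [1], which we now see are attained exactly when the local operator is missing. Moreover, the first even spin with $3m\le J+1$ is $2\lfloor3m/2\rfloor$, which is the observed spin of the first local operator on those trajectories.

## 4 Discussion

Equation (1.1) explains the decoupling zeros only if the two-point function degenerates on local operators and on nothing else. We have shown that this is so for the operators (1.2), at every twist. The reason is that the transform $K$ stays injective at integer spin, while the pairing (2.3) loses exactly the polynomials. By (2.5), a missing operator in an isolated eigenspace can have zero norm only if it is degenerate with another state. Result 3 shows that no such degeneracy occurs at twist 4 in $\Omega$.

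Our results have two limitations. First, Result 1 is a leading-order statement about scalar fields on a null line, and we have not proved the converse in a non-perturbative CFT. For general $n$ we have also not shown which eigenvalues of a given dilatation operator are isolated.

Second, the twist-4 analysis covers neither the degenerate values $\hat\gamma=0,\frac13$ nor the exterior of $\Omega$. The function $\mathcal D$ is entire in $\nu$ and continues the trajectories into that region, but the function space there remains to be identified. Since $V_N$ is not compact, the kernel traces computed in section 4.3 of [1] need not be sums over eigenvalues. This may account for the mismatch found there.

## A A recursion in spin

We construct an operation that raises the spin of a polynomial solution by one. It is modelled on the commutativity of Dunkl operators [9].

Write $\Psi(p,q)=f(x,y,z)$ with $(x,y,z)=(-p-q,p,q)$. Let $s_{xy}$ exchange $x$ and $y$, let $\delta_{xy}=\partial_x-\partial_y$, and similarly for the other pairs. Put $\eta=(-1)^{N-1}$. We call a pair $(f,F)$ of homogeneous polynomials of degrees $N-1$ and $N$ *admissible* if, with $\bar F=\eta s_{yz}F$,
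$$
s_{yz}f=\eta f,\qquad\delta_{xy}F=\nu s_{xy}f,\qquad xf=F+\bar F.\tag{A.1}
$$
It follows that $\delta_{xz}\bar F=\nu s_{xz}f$.

Introduce the points $\mathsf A=(0,1,-1)$, $\mathsf B=(1,0,-1)$ and $\mathsf C=(1,-1,0)$, and set $k=F(\mathsf A)$. For odd $N$, integrating (A.1) from $x=0$ gives $(1-\nu Q_0)\Psi=kw$. For $N=1$ we take $f=1$ and $F=\nu x-(1-2\nu)z$.

**Raising the spin.** Choose a homogeneous polynomial $H$ with $\delta_{yz}H=\nu\eta f$ and $s_{yz}H=-\eta H$. Define
$$
f'=yf+F-H=\tfrac12(y-z)f+\tfrac12(F-\bar F)-H,
$$
which has exchange parity $-\eta$. Choose $F'$ with $\delta_{xy}F'=\nu s_{xy}f'$, and put $\bar F'=-\eta s_{yz}F'$. We must arrange that $\Theta=xf'-F'-\bar F'$ vanishes.

With $U_1=-zF-F'$ and $U_2=\bar F'-y\bar F$, we have $\Theta=U_1-U_2-xH$ and
$$
\delta_{xy}U_1=\nu s_{xy}(\bar F+H),\qquad\delta_{xz}U_2=\nu s_{xz}(F-H),\qquad\delta_{yz}(xH)=\nu s_{yz}(F+\bar F).
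$$
Let $\mathsf d=\delta_{xy}\delta_{xz}\delta_{yz}$ and $\mathsf c=s_{xy}s_{xz}$. Applying the two remaining derivatives to each equation gives
$$
\mathsf dU_1=\nu^2(\delta_{xz}\mathsf c+\delta_{yz}\mathsf c^{-1})f,\qquad
\mathsf dU_2=\nu^2(\delta_{yz}\mathsf c-\delta_{xy}\mathsf c^{-1})f,\qquad
\mathsf d(xH)=\nu^2(\delta_{xy}\mathsf c+\delta_{xz}\mathsf c^{-1})f .
$$
Since $\delta_{xz}=\delta_{xy}+\delta_{yz}$, we get $\mathsf d\Theta=0$. So $\Theta$ is a combination of $x^n$, $y^n$ and $z^n$, where $n=N+1$, and it has parity $-\eta$.

The terms $y^n$ and $z^n$ are removed by adding a multiple of $z^n$ to $F'$. The term $x^n$ is absent for $\eta=1$. For $\eta=-1$ it is removed by adding a multiple of $x^N$ to $H$. Thus $(f',F')$ can be made admissible.

**Boundary values.** Put $e=F(\mathsf B)$ and $h=H(\mathsf B)$. Let $I_2$ and $I_1$ be the averages of $f$ over the segments $\mathsf{AB}$ and $\mathsf{BC}$.

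Integrating (A.1) along $\mathsf{AB}$ and along $z=0$ gives $\nu I_2=e-k$ and $F(\mathsf C)=\nu f(\mathsf B)/N$. Evaluate the last equation of (A.1) at $\mathsf B$, and its $\delta_{xy}$ derivative at $\mathsf A$. This gives
$$
e=(1-\eta\nu/N)f(\mathsf B),\qquad f(\mathsf A)=Nk+2\nu f(\mathsf B).\tag{A.2}
$$
Similarly, $H(\mathsf A)=\eta\nu f(\mathsf A)/N$ and $\nu I_1=(1+\eta)h$. Therefore
$$
f'(\mathsf A)=(n-\eta\nu)k+2\nu e,\qquad f'(\mathsf B)=e-h.
$$
Applying (A.2) to $(f',F')$, we find
$$
e'=(1+\eta\nu/n)(e-h),\qquad nk'=(n-\eta\nu)k+2\nu h.\tag{A.3}
$$

It remains to determine $h$. For $X$ homogeneous of degree $N$, Euler's identity gives
$$
n\int_{\mathsf{AB}}X=X(\mathsf A)+\int_{\mathsf{AB}}\delta_{xz}X=X(\mathsf B)+\int_{\mathsf{AB}}\delta_{yz}X .
$$
Hence $n\int_{\mathsf{AB}}\bar F=-k+\nu I_1$ and $n\int_{\mathsf{AB}}H=h+\eta\nu I_2$. On $\mathsf{AB}$ we have $f'=f-\bar F-H$, so
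$$
nI_2'=(n-\eta\nu)I_2+k-(2+\eta)h.
$$
Inserting this and (A.3) into $\nu I'_2=e'-k'$ gives $nh=\eta\nu(2e-\eta k)$.

In terms of $P=2e-\eta k$, equations (A.3) become (3.8). For odd $N$ we have $P=k+2\nu\mu_2(\Psi)$, and so $\mathcal R=P_N/k_N$.

## B The Barnes integrals

The integrals (1.5) are of the type that solves the difference equation of the Wilson polynomials [10]. We verify their properties directly. Until the last step, $\nu$ is generic.

**Recursion.** Let $\operatorname{Re}N$ be large, and put $n=N+1$ and $q(u)=(u-3\nu)(u+\nu)$. We have
$$
\frac{W_N(u+2)}{W_N(u)}=-\frac{(u-\nu)^2(N+2+u)(N-1-u)}{(u+1)(u+2)\,q(u+2)} .
$$
For a polynomial $h$, shifting the contour by $2$ crosses no poles and gives
$$
\Big[\!\!\Big[\frac{q(u)\,h(u)}{(N+u)(n-u)}\Big]\!\!\Big]=-\Big[\!\!\Big[\frac{(u-\nu)^2h(u+2)}{(u+1)(u+2)}\Big]\!\!\Big].
$$
The choice $h=(N+u)(n-u)$ yields
$$
4\nu^2\mathbf P=N(N+1)\Big[\!\!\Big[\frac{(u-\nu)^2}{(u+1)(u+2)}\Big]\!\!\Big],\tag{B.1}
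$$
which implies the expression for $\mathcal D$ in (c). The choices $h=N+u$ and $h=n-u$, combined with (B.1), yield
$$
2\nu\mathbf k=\Big[\!\!\Big[u-\nu+\frac{4\nu^2}n+\frac{q(u)}{n-u}\Big]\!\!\Big]=\Big[\!\!\Big[u-\nu-\frac{4\nu^2}N-\frac{q(u)}{N+u}\Big]\!\!\Big].\tag{B.2}
$$
The definition (1.4) gives
$$
\det T_N\,\mathbf P_{N+2}=\frac{q(n)}s\Big[\!\!\Big[\frac{n+1+u}{n-u}\Big]\!\!\Big],\qquad
\mathbf P_{N-2}=\frac{q(-N)}{N(N-1)}\Big[\!\!\Big[\frac{N-1-u}{N+u}\Big]\!\!\Big].
$$
Now use the identity
$$
q(n)\,\frac{n+1+u}{n-u}-sd=(2n+1)\Big(u-\nu+\frac{4\nu^2}n+\frac{q(u)}{n-u}\Big)
$$
and its image under $n\to-N$. The two equalities in (B.2) become $\det T_N\,\mathbf P_{N+2}=c\,\mathbf k_N+d\,\mathbf P_N$ and, after shifting $N$ by two, $\mathbf P_N=a\,\mathbf P_{N+2}-c\,\mathbf k_{N+2}$. Together these are the recursion in (a). It extends to smaller $\operatorname{Re}N$ by analyticity.

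**Growth.** The $N$-independent part of $W_N$ decays like $e^{-\pi|\operatorname{Im}u|}$, up to powers. By Stirling's formula, the remaining ratio of gamma functions is at most $e^{\pi|\operatorname{Im}u|/2}$ times a power of $|N|+|u|$. So $\mathbf k$ and $\mathbf P$ are polynomially bounded for large $\operatorname{Re}N$, uniformly on compact sets of non-integer $\nu$.

Moving the contour to the left, the pole at $u=\nu$ dominates at large $N$. Its residue gives $\mathbf k\simeq E$ and
$$
\frac{\mathbf P}{\nu\mathbf k}\simeq2\log N-2\gamma_E-3\psi^{(0)}(-\nu)-\psi^{(0)}(\nu)+\pi\,\frac{2+\cos\pi\nu}{\sin\pi\nu}.
$$
By the reflection and duplication formulas, the right-hand side is $\mathcal R_\infty/\nu$. This proves (b) for non-integer $\nu$.

**The large-spin limit of $\mathcal R$.** Let $\nu$ be small. We have $\mu_2(w)=S_1(N)$, the harmonic number, and $\|w_2\|^2\le2N$. By (3.1), $Q_0w$ converges in $L^2$ to $(0,g)$, where $g=-\log\chi/(1-\chi)$. Using (ii),
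$$
\mu_2\big((1-\nu Q_0)^{-1}w\big)-S_1(N)\ \longrightarrow\ \nu\int_0^1(1-\nu A)^{-1}g .
$$
We have $\int g=\zeta(2)=\sum_j2j\lambda_j^3$. For any $g_1$, the integral $\int Ag_1$ is the weighted inner product of $g_1$ with $g$. In particular, the inner product of $g$ with the $j$-th Jacobi polynomial is $\lambda_j^2$. The limit is therefore
$$
\sum_{j\ge1}\frac{2j\lambda_j^3\nu}{1-\nu\lambda_j}=2\sum_{j\ge1}\Big(\frac1{j+(-1)^j\nu}-\frac1j\Big).
$$
Summing the series shows that $\mathcal R-\mathcal R_\infty\to0$.

Along odd $N$, both $\mathcal R$ and $\mathbf P/\mathbf k$ obey the Möbius recursion defined by $T_N$, and both are $O(\log N)$. Each step multiplies their difference by $1+O(N^{-2}\log N)$. Since the difference tends to zero, it vanishes identically. Thus $(\mathbf k,\mathbf P)\propto(k_N,P_N)$ for all odd $N$.

**Normalisation.** At $N=1$,
$$
\mathbf k+\frac{1+\nu}2\mathbf P=\frac{(1+\nu)^2}{2\nu}\Big[\!\!\Big[\frac u{u+1}\Big]\!\!\Big],\qquad
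\frac{u\,W_1(u)}{u+1}=-\frac{\sqrt\pi}2\,S(u)\,\vartheta(u).
$$
Here $S=\Gamma(\frac{u-\nu}2)^2\Gamma(\frac{3\nu-u}2)\Gamma(\frac{-\nu-u}2)$, and $\vartheta$ is the square bracket in $W_N$ divided by $\cos\frac{\pi u}2$.

The function $\vartheta$ has period $2$, and $4\nu^2S(u)=(qS)(u+2)-(qS)(u)$. The integral therefore reduces to the pole of $\vartheta$ at $u=-1$, whose residue is $-\frac6\pi\cos\frac{\pi\nu}2$. This gives $\mathbf k+\frac{1+\nu}2\mathbf P=\frac{3\sin\pi\nu}{2\pi\nu}$. Combining it with $\mathbf k=(1-2\nu)\mathbf P$ and the recursion, we get for all odd $N$
$$
(\mathbf k,\mathbf P)=\frac{\sin\pi\nu}{\pi\nu(1-\nu)}\,\frac{(k_N,P_N)}{\prod_{n=2}^N\det L_n}.\tag{B.3}
$$

**Continuation.** We use Carlson's theorem in the following form. A function that is holomorphic and polynomially bounded in a right half-plane, and vanishes at the odd integers there, is zero.

For $\nu$ in a fixed disc and $\operatorname{Re}N$ large, the only possible poles of $\mathbf k$ and $\mathbf P$ are at integer $\nu$. By (B.3), their polar coefficients vanish for odd $N$, and hence for all $N$. The recursion then proves (a), and the maximum principle extends (b) to integer $\nu$.

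For small $\nu$, the function $\mathbf P-\mathcal R\mathbf k$ is polynomially bounded by (i), and it vanishes for odd $N$. So it vanishes identically, and (c) follows by analytic continuation.

Finally, inserting $\sin\pi\nu/\pi\nu=\prod_m(1-\nu^2/m^2)$ into (B.3) gives (3.11), with
$$
(\bar k_N,\bar P_N)=(k_N,P_N)\Big/\prod_{2\le n\le N,\ 3\nmid n}(1-3\nu/\nu_n).
$$
These are polynomials, because $\mathbf k$ and $\mathbf P$ are entire. By (3.9), $\deg k_N\le N$ and $\deg P_N\le N-1$, which gives the degree bound in (3.11).

A common zero of $\bar k_N$ and $\bar P_N$ would require $\det L_n=0$ for some $n\le N$, by (3.8). It would also require $\det L_{n'}=0$ for some $n'>N$, by (a) and (b). But each $\nu$ annihilates at most one of these determinants. This proves (d).

## C Local and missing eigenvalues do not coincide

We show that $\bar D_N(\nu_m)\ne0$ for odd $N$ and $N/3<m\le N$. The zeros of $\bar D_N$ are eigenvalues on polynomials.

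**Spins $J\le10$.** We convert the local spectra in section 3.4.1 of [1] to the variable $\nu$. Apart from $\nu=-2$, they are $\frac25$ for $J=0$, $\frac35$ for $J=2$, and $\frac57,6$ for $J=4$. For $J=6,8,10$ they are the roots of
$$
\begin{gathered}
33\nu^3-226\nu^2+424\nu-210,\\
143\nu^4-470\nu^3-1107\nu^2+4178\nu-2520,\\
1599\nu^4-4826\nu^3-12747\nu^2+45454\nu-27720 .
\end{gathered}
$$
The cubic has no negative roots and is non-zero at $\nu=4,6$. The quartics alternate in sign at $\nu=-4,0,1,3,4$, so their roots satisfy $|\nu|<4$. None of these eigenvalues is in (1.7).

**Spins $J\ge12$.** Consider the first $\lfloor N/3\rfloor+1$ walls, and call the outermost ones $\nu^-<0<\nu^+$. The points (1.7) lie outside $[\nu^-,\nu^+]$. So it suffices to show that $\bar D_N$ has no real zeros outside this interval.

We have $3\nu^+-2\le N\le3\nu^++2$ and $3|\nu^-|-3\le N\le3|\nu^-|+1$. For $N\ge13$ it follows that, at $\nu=\nu^\pm$,
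$$
\frac{|\nu|}{N+1}\le\frac38,\quad\frac5{19}\le\frac{|\nu|}{N+2},\quad\frac{|\nu|+1}{N+2}\le\frac7{17},\quad\frac{|\nu|}{N(N+1)}\le\frac5{182},\quad\frac{(\nu+1)(\nu-2)}{N+2}\ge\frac{18}{19}.
$$
Hence $0.283<d<a<0.73$ and $|c|\le\frac32$. The entries $a,d$ remain positive at the inner walls and at all larger $N$, while $b$ and $c$ have the sign of $\nu$.

At a wall, (b) gives $\mathbf k\to0$ and $\mathbf P\to-4|\nu|E'$ as $N\to\infty$. Running the recursion (a) down from infinity, $\mathbf P$ keeps its sign and $\mathbf k$ has the sign of $\nu E'(\nu)$. Moreover,
$$
|\mathbf k/\mathbf P|\ge\min\big(d/|c|,\ |b|/a\big).\tag{C.1}
$$

Starting from $\bar k_N(0)=1$, the sign of $\bar k_N$ therefore alternates from wall to wall in each direction. This gives $\lfloor N/3\rfloor+1$ zeros inside $(\nu^-,\nu^+)$. By the degree bound in (3.11) there are no others, so $G_0$ has no poles outside this interval.

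At $\nu=\nu^\pm$, put $B=4\nu^2/\big(|\nu-2|N(N+1)\big)$. Since $|\nu/(\nu-2)|\le\frac53$, we have $B<0.184$, whereas $d/|c|>0.188$. Also,
$$
\frac{|b|}B=\frac{(\nu+1)(\nu-2)}{2(N+2)}\cdot\frac{N(2N+3)}{(N+1)(N+2)}\ge\frac9{19}\cdot\frac{377}{210}>a .
$$
By (C.1), $|\mathcal R|<1/B$. Equation (3.7) then gives $\nu G_0/2>1$ at $\nu^+$ and $\nu G_0/2<1$ at $\nu^-$.

By (iv), $\nu G_0$ is a positive combination of functions $\nu/(1-\nu\lambda)$ with real $\lambda$, so it increases between its poles. Therefore $\bar D_N=\bar k_N(1-\nu G_0/2)$ has no real zeros outside $(\nu^-,\nu^+)$, as required.

## References

[1] J. Henriksson, P. Kravchuk and B. Oertel, *Missing local operators, zeros, and twist-4 trajectories*, JHEP 07 (2024) 248, arXiv:2312.09283.

[2] S. Caron-Huot, *Analyticity in spin in conformal theories*, JHEP 09 (2017) 078, arXiv:1703.00278.

[3] P. Kravchuk and D. Simmons-Duffin, *Light-ray operators in conformal field theory*, JHEP 11 (2018) 102, arXiv:1805.00098.

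[4] A. Homrich, D. Simmons-Duffin and P. Vieira, *Complex spin: the missing zeroes and Newton's dark magic*, arXiv:2211.13754.

[5] A. Homrich, D. Simmons-Duffin and P. Vieira, *Light-ray wave functions and integrability*, JHEP 10 (2024) 125, arXiv:2409.02160.

[6] S. É. Derkachov and A. N. Manashov, *The spectrum of the anomalous dimensions of the composite operators in ε-expansion in the scalar φ⁴ field theory*, hep-th/9505110.

[7] S. K. Kehrein and F. Wegner, *The structure of the spectrum of anomalous dimensions in the N-vector model in 4−ε dimensions*, hep-th/9405123.

[8] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[9] C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. 311 (1989) 167.

[10] J. A. Wilson, *Some hypergeometric orthogonal polynomials*, SIAM J. Math. Anal. 11 (1980) 690.
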